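\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\udelta}{\underline{\delta}}
\newcommand{\btwo}{b_2^{(2)}}
\newcommand{\I}[1]{\langle #1\rangle}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Minimal volume entropy in dimension two]{Minimal volume entropy of groups of geometric dimension two}
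\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the fundamental group of a finite aspherical 2--complex, and suppose that $G$ is not free. We prove that the minimal volume entropy of $G$ vanishes if and only if $G$ is a finite graph of groups with cyclic edge groups in which each vertex group is $\ZZ$, $\ZZ^2$ or the Klein bottle group. Bregman--Clay proved this under two hypotheses on the growth of subgroups of $G$, and we remove both. When there is no such splitting we give an explicit positive lower bound. It is at least $\frac{\log 2}{6}$ whenever the second $L^2$--Betti number of $G$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected simplicial complex with a piecewise Riemannian metric $g$. Its \emph{volume entropy} $\ent(X,g)$ is the exponential growth rate of the volume of balls in the universal cover $\tX$. One puts
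\[
\omega(X,g)=\ent(X,g)\vol(X,g)^{1/\dim X},\qquad \omega(X)=\inf_g\omega(X,g).
\]
The number $\omega(X)$ is the \emph{minimal volume entropy} of $X$. Gromov showed that for closed manifolds it controls the simplicial volume~\cite{Gromov}, and Katok computed it for surfaces~\cite{Katok}.

Bregman--Clay made it an invariant of groups~\cite{BC}. A \emph{$G$--complex} is a finite aspherical simplicial complex with fundamental group $G$, and $\gd(G)$ is the least dimension of a $G$--complex. They define $\omega(G)$ as the infimum of $\omega(X)$ over the $G$--complexes of dimension $\gd(G)$. For $\gd(G)=2$ they characterize the vanishing of $\omega(G)$ by a splitting of $G$ \cite[Theorem~1.3]{BC}, under the following two hypotheses.
\begin{enumerate}
\item[(a)] The infimum $\udelta(G)$ of the growth rates of the finitely generated exponentially growing subgroups of $G$ is positive.
\item[(b)] Each subgroup of subexponential growth is $\{1\}$, $\ZZ$, $\ZZ^2$ or the Klein bottle group $BS(1,-1)$.
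\end{enumerate}
They observe that (b) holds if $\CC[G]$ has no zero divisors, by a theorem of Degrijse~\cite{Degrijse}. They verify (a) and (b) for free-by-cyclic groups and for 2--dimensional right-angled Artin groups.

Uniform growth of subgroups also underlies the neighboring results. It is assumed in the positivity criterion of Babenko--Sabourau~\cite{BS}. It is used by Haulmark--Schreve~\cite{HS} and Li~\cite{Li} to treat right-angled Artin groups of all dimensions. Balacheff--Pitsch~\cite{BP} obtain a lower bound for groups whose 2--generator subgroups are free. We do not know whether (a) holds for every group of geometric dimension $2$. Our main result is that the characterization needs neither (a) nor (b).

\begin{theorem}\label{thm:vanishing}
For every group $G$ with $\gd(G)=2$, the following are equivalent.
\begin{enumerate}
\item Every $G$--complex $X$ has $\omega(X)=0$.
\item $\omega(G)=0$.
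\item $G$ is the fundamental group of a finite graph of groups in which each vertex group is $\ZZ$, $\ZZ^2$ or $BS(1,-1)$ and each edge group is $\{1\}$ or $\ZZ$.
\item $G$ is the fundamental group of a finite graph of groups whose vertex and edge groups are finitely generated and have subexponential growth.
\end{enumerate}
\end{theorem}

In the nonvanishing case the lower bound is explicit. It holds for complexes that need not be aspherical, and so it also applies to the smaller invariant considered by Babenko--Moulla~\cite{BM}. We write $\btwo(G)$ for the second $L^2$--Betti number.

\begin{theorem}\label{thm:bound}
Suppose that $\gd(G)=2$ and that the conditions of Theorem~\ref{thm:vanishing} fail. Then every finite connected simplicial 2--complex $X$ with $\pi_1(X)\cong G$ satisfies
\[
\omega(X)\ \ge\ \max\Big\{\tfrac12\,\udelta(G),\ \sqrt{\pi\,\btwo(G)}\Big\}.
\]
If $\btwo(G)=0$, then $\udelta(G)\ge\frac13\log 2$. Consequently $\omega(G)>0$, and
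\[
\omega(G)\ge \frac{\log 2}{6}\qquad\text{unless}\qquad 0<\btwo(G)<\frac1{200}.
\]
\end{theorem}

\begin{remark}\label{rem:gap}
One would like a single positive constant that works for every $G$ in Theorem~\ref{thm:bound}, and we do not prove this. In the excluded range our bound is positive but depends on $G$. We know of no group of geometric dimension $2$ in that range. Such a group would have Euler characteristic at most $0$ and would violate the strong Atiyah conjecture.
\end{remark}

\medskip\noindent{\it Free-by-cyclic groups.} For a free-by-cyclic group that is not virtually tubular, the bound in \cite[Theorem~1.1]{BC} is $\log 3/(12\cdot10^6)$. We obtain a better constant for a larger class.

\begin{corollary}\label{cor:FbyZ}
Let $G$ be a non-free group that is either an ascending HNN-extension of a finitely generated free group or a finitely generated torsion-free one-relator group. Then $\omega(G)=0$ or $\omega(G)\ge\frac{\log 2}{6}$. The second alternative holds for every free-by-cyclic group $F_n\rtimes\ZZ$, $n\ge1$, that is not virtually tubular.
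\end{corollary}

Most of the numerical gain here is due to the width inequality of Nabutovsky~\cite{Nabutovsky}. Inserting it into the argument of \cite{BC} already gives $\frac{\log3}{12}$ for free-by-cyclic groups.

\medskip\noindent{\it Right-angled Artin groups.} For a triangle-free graph $\Gamma$ that is not a forest, the bound in \cite[Theorem~1.2]{BC} is $\omega(A_\Gamma)\ge\log3/(2\cdot10^6)$. Theorem~\ref{thm:bound} gives a bound that grows with the first Betti number of $\Gamma$.

\begin{corollary}\label{cor:raag}
If $\gd(A_\Gamma)=2$, then $\omega(A_\Gamma)\ge\sqrt{\pi\,b_1(\Gamma)}$. For complete bipartite graphs this is sharp to within a factor of $5/3$.
\end{corollary}

\medskip\noindent{\it The role of the second $L^2$--Betti number.} If $\omega(X,g)$ is small, then $G$ splits over subgroups of small growth rate. Hypotheses (a) and (b) serve to identify these subgroups. We replace them with a dichotomy. If $\btwo(G)>0$, a random decomposition of $\tX$ bounds $\omega(X)$ from below without any reference to subgroups. If $\btwo(G)=0$, we prove that (a) and (b) hold, with a universal constant in (a).

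The first half follows the strategy of bounding $L^2$--Betti numbers by random covers, which was proposed by Gromov and carried out by Sauer~\cite{Sauer}. Our decomposition is the clustering by exponential shifts of Miller--Peng--Xu~\cite{MPX}, a relative of the ideal Poisson--Voronoi tessellations of \cite{DCELU,FMW}. The second half combines the towers of Howie~\cite{Howie} with a coherence theorem of Jaikin-Zapirain--Linton~\cite{JL}.

\subsection{Outline of paper}
Section~\ref{sec:prelim} fixes notation and derives a splitting from small entropy. Section~\ref{sec:L2} bounds $\btwo(G)$ by the entropy. Section~\ref{sec:growth} studies the growth of subgroups when $\btwo(G)=0$. Theorems~\ref{thm:vanishing} and~\ref{thm:bound} are proved in Section~\ref{sec:criterion}, and the corollaries in Section~\ref{sec:examples}.

\section{Entropy, growth and splittings}\label{sec:prelim}

In this section we collect the facts that we need about growth and $L^2$--Betti numbers. We then show that a metric with small $\omega(X,g)$ splits the fundamental group.

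\subsection{Growth in groups}
If $S$ is a finite generating set of a group $H$, let
\[
\delta(H,S)=\lim_{t\to\infty}\frac1t\log\#\{h\in H\mid \|h\|_S\le t\}.
\]
Then $\udelta(G)$ is the infimum of the positive values of $\delta(\I S,S)$ over finite subsets $S\subset G$, with $\inf\emptyset=\infty$.

Suppose that $G=\pi_1(X)$ and $x_0\in\tX$. The entropy $\ent(X,g)$ equals the exponential growth rate of the orbit $Gx_0$. Hence $\sum_{\gamma\in G}e^{-s\,d(x_0,\gamma x_0)}$ converges for $s>\ent(X,g)$. Moreover, if every element of $S$ moves $x_0$ by at most $L$, then
\begin{equation}\label{eq:growth}
\delta(\I S,S)\le L\ent(X,g).
\end{equation}

\subsection{$L^2$--Betti numbers}
Our reference is \cite{Lueck}. Let $Y$ be a simplicial complex of dimension at most $2$ with a free cocompact action of $G$. Let $\calF$ be a set of orbit representatives for its triangles. If $\calZ$ is a closed invariant subspace of the square-summable 2--chains, with orthogonal projection $P$, then
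\[
\dim_G\calZ=\sum_{\sigma\in\calF}\I{P\sigma,\sigma}.
\]
This number vanishes only for $\calZ=0$, and it is preserved by bounded equivariant isomorphisms. The number $\btwo(Y)$ is the dimension of the space of square-summable 2--cycles. It equals $\btwo(G)$ when $Y$ is contractible. If every component of $Y$ is infinite, then
\begin{equation}\label{eq:euler}
\chi(G\backslash Y)=\btwo(Y)-b_1^{(2)}(Y).
\end{equation}

The $L^2$--Betti numbers of an amenable group vanish in positive degrees~\cite{CG}. By the Mayer--Vietoris sequence, the fundamental group of a finite graph of amenable groups therefore has $\btwo=0$.

\subsection{Small entropy induces a graph of groups decomposition}
We use the following case of the inequality of Nabutovsky \cite[Theorem~1.2]{Nabutovsky}, which he proves for compact Riemannian polyhedra.

\begin{theorem}[Nabutovsky]\label{thm:width}
Let $(X,g)$ be a finite piecewise Riemannian 2--complex and let $r>\vol(X,g)^{1/2}$. There is a continuous map from $X$ to a finite graph, each fiber of which lies in an open ball of radius $r$.
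\end{theorem}

The next proposition is the argument of \cite{BS,BC} with this constant.

\begin{proposition}\label{prop:split}
Let $X$ be a finite connected 2--complex with fundamental group $G$. If $\omega(X,g)<\frac12\udelta(G)$ for some metric $g$, then $G$ satisfies condition (4) of Theorem~\ref{thm:vanishing}.
\end{proposition}

\begin{proof}
Choose $r>\vol(X,g)^{1/2}$ and $L>2r$ with $L\ent(X,g)<\udelta(G)$. Let $f\colon X\to P$ be given by Theorem~\ref{thm:width}. By compactness we can subdivide $P$ so that the preimage of each closed star lies in an open ball of radius $r$. After replacing $f$ by a simplicial approximation, each fiber still lies in such a ball.

The components of the fibers of the composition $\tX\to X\to P$ are the points of a simplicial tree, on which $G$ acts with finite quotient; see the proof of \cite[Proposition~4.1]{BC}. Each stabilizer is conjugate to the image of $\pi_1(F)$ in $G$, where $F$ is a component of a fiber of $f$. In particular, it is finitely generated.

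Suppose that $F\subset B(x,r)$. Let $S\subset\pi_1(X,x)$ be the finite set of classes of loops of length at most $L$. Cut a loop in $F$ into arcs of length at most $L-2r$, and join their endpoints to $x$ by paths of length less than $r$. This shows that the image of $\pi_1(F)$ is conjugate into $\I S$. By \eqref{eq:growth} we have $\delta(\I S,S)<\udelta(G)$, and so $\delta(\I S,S)=0$. Thus all stabilizers have subexponential growth.
\end{proof}

\section{Volume entropy and the second $L^2$--Betti number}\label{sec:L2}

This section proves the following inequality.

\begin{proposition}\label{prop:L2}
Suppose that $\gd(G)=2$, and let $(X,g)$ be a finite connected piecewise Riemannian 2--complex with $\pi_1(X)\cong G$. Then
\[
\ent(X,g)^2\vol(X,g)\ge\pi\,\btwo(G).
\]
\end{proposition}

We will cut $\tX$ at random into bounded regions and count the points where three regions meet. We then show that the relevant square-summable cycles are essentially determined by their values at these points.

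\subsection{Two lemmas}
For $u,v\in\CC$ put $u\wedge v=\operatorname{Im}(\bar uv)$. The quantity
\[
D(v_1,v_2,v_3)=(v_2-v_1)\wedge(v_3-v_1)=v_1\wedge v_2+v_2\wedge v_3+v_3\wedge v_1
\]
is twice the signed area of a triangle. The first lemma is proved in the manner of Hurwitz's proof of the isoperimetric inequality.

\begin{lemma}\label{lem:triangle}
If $V_1,V_2,V_3$ are independent, identically distributed points of the closed unit disk, then $\EE|D(V_1,V_2,V_3)|\le3/\pi$.
\end{lemma}

\begin{proof}
Each point of the disk is the mean of a random point of the unit circle, and $|D|$ is convex in each variable. So we may assume that the $V_i$ lie on the circle. Their law is then that of $z(t)=e^{i\theta(t)}$, where $t$ is uniform in $(0,1)$ and $\theta\colon(0,1)\to[0,2\pi)$ is nondecreasing. We have $D(z(t_1),z(t_2),z(t_3))\ge0$ whenever $t_1<t_2<t_3$. Integrating out the missing variable in each of the three terms of $D$ gives
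\[
\EE|D|=6\int_{t<u}\big(1-2(u-t)\big)\,z(t)\wedge z(u)\,dt\,du .
\]
Extend $z$ periodically, and let $c_k$ be its Fourier coefficients, so that $\sum|c_k|^2=1$. The right side equals
\begin{align*}
3\int_0^1\!\!\int_0^1(1-2r)\,z(t)\wedge z(t+r)\,dt\,dr
&=3\sum_k|c_k|^2\int_0^1(1-2r)\sin(2\pi kr)\,dr\\
&=3\sum_{k\ne0}\frac{|c_k|^2}{\pi k}\le\frac3\pi.\qedhere
\end{align*}
\end{proof}

The second lemma is a standard use of mass transport. Let $Y$, $\calF$ and $\calZ$ be as in Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:dimension}
Let $\Pi$ be a random set of triangles of $Y$ whose law is $G$--invariant. Suppose that, almost surely, no nonzero element of $\calZ$ vanishes on $\Pi$. Then $\dim_G\calZ\le\sum_{\sigma\in\calF}\PP(\sigma\in\Pi)$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the projections onto $\calZ$ and onto the chains supported on $\Pi$. Let $U$ be the partial isometry in the polar decomposition of $QP$. Almost surely $U^*U=P$ and $UU^*\le Q$. The function $\EE|\I{U\sigma,\tau}|^2$ of the pair $(\sigma,\tau)$ is invariant under the diagonal action of $G$. Therefore
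\[
\dim_G\calZ=\sum_{\sigma\in\calF}\EE\|U\sigma\|^2=\sum_{\tau\in\calF}\EE\|U^*\tau\|^2\le\sum_{\tau\in\calF}\PP(\tau\in\Pi).\qedhere
\]
\end{proof}

\subsection{A random decomposition of the universal cover}
Let $G$ and $(X,g)$ be as in Proposition~\ref{prop:L2}. Fix $s>\ent(X,g)$ and $x_0\in\tX$, and put $f_\gamma=d(\gamma x_0,\cdot)$ for $\gamma\in G$. Let $X_n$ be the result of $n$ midpoint subdivisions of $X$, each of which cuts every triangle into four. Let $f_{\gamma,n}$ be the function that agrees with $f_\gamma$ at the vertices of $\tX_n$ and is affine on its simplices.

The functions $f_\gamma$ are 1--Lipschitz, and the triangles of $X_n$ have uniformly bounded shape. Hence $f_{\gamma,n}-f_\gamma\to0$ uniformly in $\gamma$ and on $\tX$, and the gradients $\nabla f_{\gamma,n}$ are uniformly bounded. By Rademacher's theorem, $\nabla f_{\gamma,n}\to\nabla f_\gamma$ almost everywhere on each triangle, and $|\nabla f_\gamma|\le1$.

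Now fix $n$, and define functions on $\tX$ by
\[
w_\gamma=e^{-sf_{\gamma,n}},\qquad W=\sum_{\gamma\in G}w_\gamma,\qquad p_\gamma=w_\gamma/W .
\]
The sum converges by the choice of $s$. Let $(\xi_\gamma)_{\gamma\in G}$ be independent exponential random variables of mean $1$, and define the \emph{regions}
\[
R_\gamma=\Big\{y\in\tX\ \Big|\ \frac{\xi_\gamma}{w_\gamma(y)}\le\frac{\xi_\alpha}{w_\alpha(y)}\text{ for all }\alpha\in G\Big\}.
\]
The law of this family is $G$--invariant. A \emph{triple point} is a point that lies in at least three regions.

\begin{lemma}\label{lem:regions}
Almost surely, the regions form a locally finite cover of $\tX$ by compact polyhedra, and every triple point is interior to a triangle of $\tX_n$. The expected number of triple points in a triangle $\sigma$ of $\tX_n$ is
\begin{equation}\label{eq:triple}
\frac{s^2}{3}\int_\sigma\sum_{a,b,c\in G}p_ap_bp_c\,\big|D(\nabla f_{a,n},\nabla f_{b,n},\nabla f_{c,n})\big|\,d\!\vol .
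\end{equation}
\end{lemma}

\begin{proof}
There is a constant $C\ge1$ such that $w_\gamma(y)\le Cw_\gamma(y')$ for all $\gamma$ whenever $y$ and $y'$ lie in a common simplex. Fix a simplex $\sigma$ and a point $y\in\sigma$. For each $M$, the Borel--Cantelli lemma shows that almost surely only finitely many $\gamma$ satisfy $\xi_\gamma\le Mw_\gamma(y)$. Hence only finitely many $\gamma$ compete for the minimum on $\sigma$. After taking logarithms, the inequalities defining $R_\gamma$ are affine on $\sigma$. So the regions form a locally finite polyhedral cover.

If $R_\gamma$ meets $\sigma$, then $\xi_\gamma/w_\gamma(y)\le C^2\xi_\alpha/w_\alpha(y)$ for all $\alpha\ne\gamma$. This event has probability
\[
\frac{C^2w_\gamma(y)}{C^2w_\gamma(y)+W(y)-w_\gamma(y)}\le C^2p_\gamma(y).
\]
Since $\sum_{\alpha}p_\gamma(\alpha y)=\sum_\alpha p_{\alpha^{-1}\gamma}(y)=1$, the expected number of simplices that meet $R_\gamma$ is finite. Thus $R_\gamma$ is almost surely compact.

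At a point common to $j+1$ given regions, $j$ differences of the variables $\log\xi_\gamma$ are equal to the values of $j$ given affine functions. The joint law of these differences is absolutely continuous. So, almost surely, no point of a simplex of dimension less than $j$ lies in $j+1$ regions. In particular, triple points are interior to triangles and lie in exactly three regions.

Let $\sigma$ be a triangle and let $a,b,c$ be distinct. Write $D$ for $D(\nabla f_{a,n},\nabla f_{b,n},\nabla f_{c,n})$. If $D=0$ on $\sigma$, the same reasoning shows that $R_a\cap R_b\cap R_c\cap\sigma$ is almost surely empty. Otherwise the map
\[
(0,\infty)\times\sigma\to(0,\infty)^3,\qquad(\lambda,y)\mapsto\lambda\big(w_a(y),w_b(y),w_c(y)\big)
\]
is injective, with Jacobian $\lambda^2s^2w_aw_bw_c|D|$. A point $y\in\sigma$ lies in $R_a\cap R_b\cap R_c$ exactly when $(\xi_a,\xi_b,\xi_c)$ is the image of some $(\lambda,y)$ and $\xi_\gamma\ge\lambda w_\gamma(y)$ for all other $\gamma$. The probability that such a point exists is therefore
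\[
\int_\sigma\int_0^\infty e^{-\lambda W}\lambda^2s^2w_aw_bw_c|D|\,d\lambda\,d\!\vol=2s^2\int_\sigma p_ap_bp_c|D|\,d\!\vol.
\]
Summing over unordered triples gives \eqref{eq:triple}.
\end{proof}

For $M>0$, call a region $R_\gamma$ \emph{large} if it is not contained in $B(\gamma x_0,M)$. Let $\Pi_M$ be the set of triangles of $\tX_n$ that contain a triple point or meet a large region.

\begin{lemma}\label{lem:cycles}
Almost surely, every 2--cycle $z$ of $\tX_n$, finite or infinite, that vanishes on $\Pi_M$ is a locally finite sum of finite 2--cycles.
\end{lemma}

\begin{proof}
Subdivide $\tX_n$ further so that the regions are subcomplexes, and assign each new triangle to a region that contains it. This writes $z=\sum_\gamma z_\gamma$, where $z_\gamma$ is a finite chain in $R_\gamma$. The support of $z$ contains no triple point and meets no large region.

Let $e$ be an edge in the support of $z$. If $e$ lies in only one region $R_\gamma$, then all triangles adjacent to $e$ are assigned to $R_\gamma$. Since $\partial z=0$, the edge $e$ does not occur in $\partial z_\gamma$. If $e$ lies in two regions $R_\gamma$ and $R_\alpha$, then it has opposite coefficients in $\partial z_\gamma$ and $\partial z_\alpha$. Therefore
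\[
\partial z_\gamma=\sum_{\alpha\ne\gamma}c_{\gamma\alpha},\qquad c_{\gamma\alpha}=-c_{\alpha\gamma},
\]
where $c_{\gamma\alpha}$ is the part of $\partial z_\gamma$ lying in $R_\gamma\cap R_\alpha$. For fixed $\gamma$ these chains have disjoint supports, because a common vertex would be a triple point. So each $c_{\gamma\alpha}$ is a 1--cycle.

If $c_{\gamma\alpha}\ne0$, then its support lies in $B(\gamma x_0,M)\cap B(\alpha x_0,M)$. As $\tX$ is simply connected and $X$ is compact, there is a number $M'\geq M$, independent of $\gamma$ and $\alpha$, such that $c_{\gamma\alpha}$ bounds a finite chain $d_{\gamma\alpha}$ in $B(\gamma x_0,M')\cap B(\alpha x_0,M')$. We choose these chains with $d_{\gamma\alpha}=-d_{\alpha\gamma}$, and with $d_{\gamma\alpha}=0$ when $c_{\gamma\alpha}=0$.

Now $z_\gamma-\sum_\alpha d_{\gamma\alpha}$ is a finite 2--cycle supported in $B(\gamma x_0,M')$. It has constant coefficient on each triangle of $\tX_n$, so it is a cycle of $\tX_n$. The sum of these cycles over $\gamma$ is locally finite. It equals $z$, since the terms $d_{\gamma\alpha}$ cancel in pairs.
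\end{proof}

\subsection{Proof of Proposition~\ref{prop:L2}}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
Let $Y$ be a 2--dimensional $G$--complex. There are cellular maps $\varphi\colon X_n\to Y$ and $\psi\colon Y\to X_n$ that induce inverse isomorphisms on fundamental groups. We use the same letters for the equivariant chain maps between the universal covers. The composition $\varphi\psi$ is homotopic to the identity and $Y$ has no 3--cells, so $\varphi\psi$ fixes every square-summable 2--cycle of $\widetilde Y$.

Let $\calZ$ be the image under $\psi$ of the space of these cycles. Then $\calZ$ is closed, $\dim_G\calZ=\btwo(G)$, and $\varphi$ is injective on $\calZ$.

The map $\varphi$ kills every finite 2--cycle, because $\widetilde Y$ is contractible and 2--dimensional. It also commutes with locally finite sums. By Lemma~\ref{lem:cycles}, almost surely no nonzero element of $\calZ$ vanishes on $\Pi_M$. Lemma~\ref{lem:dimension} then gives $\btwo(G)\le\sum_{\sigma\in\calF}\PP(\sigma\in\Pi_M)$.

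Almost surely a given triangle meets only finitely many regions, each of them compact. So the probability that it meets a large region tends to $0$ as $M\to\infty$. By \eqref{eq:triple},
\[
\btwo(G)\le\frac{s^2}{3}\int_X\sum_{a,b,c}p_ap_bp_c\,\big|D(\nabla f_{a,n},\nabla f_{b,n},\nabla f_{c,n})\big|\,d\!\vol,
\]
where the integrand is $G$--invariant and so descends to $X$.

Let $n\to\infty$. The integrand is uniformly bounded, and the probability vectors $(p_\gamma)$ converge in $\ell^1(G)$ at each point. At almost every point the integrand therefore tends to $\EE|D(V_1,V_2,V_3)|$, where the $V_i$ are independent and take the value $\nabla f_\gamma$ with weight proportional to $e^{-sf_\gamma}$. Dominated convergence and Lemma~\ref{lem:triangle} give $\btwo(G)\le s^2\vol(X,g)/\pi$. Finally, let $s$ decrease to $\ent(X,g)$.
\end{proof}

\section{Growth of subgroups when $\btwo(G)=0$}\label{sec:growth}

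In this section we verify hypotheses (a) and (b) for groups with vanishing second $L^2$--Betti number.

\begin{proposition}\label{prop:alternative}
Suppose that $\gd(G)=2$ and $\btwo(G)=0$. Let $H$ be the subgroup generated by a finite set $S\subset G$. Then either $H$ is isomorphic to $\{1\}$, $\ZZ$, $\ZZ^2$ or $BS(1,-1)$, or $\delta(H,S)\ge\frac13\log2$.
\end{proposition}

\subsection{Local indicability and finiteness}
A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups surjects onto $\ZZ$. We need the following result.

\begin{theorem}[{Jaikin-Zapirain--Linton \cite[Theorem~1.2]{JL}}]\label{thm:JL}
Let $G$ be a locally indicable group of cohomological dimension $2$ with $\btwo(G)=0$. Then every finitely generated subgroup of $G$ is of type $\mathrm{FP}_2$ over $\ZZ$.
\end{theorem}

In \cite{JL}, local indicability is deduced from the other two hypotheses together with the strong Atiyah conjecture. When there is a finite aspherical 2--complex, a tower argument in the style of Howie~\cite{Howie} makes that conjecture unnecessary. The division by $t-1$ below goes back to Adams~\cite{Adams}. A related obstruction for one-dimensional local systems is used in \cite{BBMN}.

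\begin{lemma}\label{lem:indicable}
If $\gd(G)=2$ and $\btwo(G)=0$, then $G$ is locally indicable.
\end{lemma}

\begin{proof}
Let $X$ be a 2--dimensional $G$--complex. Consider a finite connected simplicial complex $Y$ of dimension at most $2$ with a simplicial map to $X$, and let $Y_G\to Y$ be the pullback of $\tX\to X$. Call $Y$ \emph{good} if $Y_G$ carries no nonzero square-summable 2--cycle. By hypothesis, every connected subcomplex of $X$ is good.

\begin{itemize}
\item[$(*)$] If $Y$ is good and $\widehat Y\to Y$ is an infinite cyclic cover, then every finite connected subcomplex of $\widehat Y$ is good.
\end{itemize}

To prove $(*)$, choose a lift to $\widehat Y$ of each simplex of $Y$, and let $t$ generate the deck group. A square-summable chain of $\widehat Y_G$ that lies over a finite subcomplex is then a Laurent polynomial in $t$ whose coefficients are square-summable chains of $Y_G$. The boundary map is $\CC[t^{\pm1}]$--linear, and setting $t=1$ is the chain map induced by the covering. Suppose that $z$ is a nonzero 2--cycle of this form. Write $z=(t-1)^kz'$ with $z'(1)\ne0$. Multiplication by $t-1$ is injective, so $\partial z'=0$. Then $z'(1)$ is a nonzero square-summable 2--cycle of $Y_G$. This contradiction proves $(*)$.

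Now suppose that $H\le G$ is nontrivial and finitely generated, and has finite abelianization. As $G$ is torsion-free, $H$ is infinite. Finitely many of the relations of $H$ suffice to make the abelianization finite. So there are a finite connected simplicial 2--complex $K$ with $H_1(K;\ZZ)$ finite and a simplicial map $K\to X$ whose image on fundamental groups is $H$.

Let $Y_0$ be the image of $K$. Assume inductively that $K\to X$ factors through a simplicial surjection onto a good complex $Y_i$. The image of $\pi_1(Y_i)$ in $G$ contains $H$, so every component of $(Y_i)_G$ is infinite. By \eqref{eq:euler} we have $\chi(Y_i)\le0$, and hence $b_1(Y_i)\ge1$. Choose a connected infinite cyclic cover $\widehat Y_i\to Y_i$. The map $K\to Y_i$ lifts to it, because $H_1(K;\ZZ)$ is finite. The image $Y_{i+1}$ of the lift is good by $(*)$.

The simplicial map $Y_{i+1}\to Y_i$ is onto. If it were injective on vertices, it would be an isomorphism, and its inverse would be a section of the connected cover $\widehat Y_i\to Y_i$. So $Y_{i+1}$ has more vertices than $Y_i$. This cannot continue forever, since no $Y_i$ has more vertices than $K$.
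\end{proof}

\subsection{Proof of Proposition~\ref{prop:alternative}}
We use a standard ping-pong lemma; compare \cite{BH}.

\begin{lemma}\label{lem:pingpong}
Let $a$ and $b$ be hyperbolic automorphisms of a simplicial tree with distinct axes. For some choice of signs, $a^{\pm1}$ and $b^{\pm1}$ freely generate a free semigroup.
\end{lemma}

\begin{proof}
Choose an oriented edge on each axis that does not lie on the other axis. If the axes meet, let both edges start at the same endpoint of the intersection. If not, let them start at the two ends of the bridge between the axes. The half-trees $A$ and $B$ into which the edges point are disjoint. Invert $a$ and $b$ if necessary, so that each translates in the direction of its edge. Then $a(A\cup B)\subset A$ and $b(A\cup B)\subset B$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alternative}]
Assume that $H\ne\{1\}$ and $\delta(H,S)<\frac13\log2$. By Lemma~\ref{lem:indicable} there is a surjection $\phi\colon H\to\ZZ$. Let $N$ be its kernel.

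\emph{The group $N$ is finitely generated.} By Theorem~\ref{thm:JL}, $H$ is of type $\mathrm{FP}_2$. A theorem of Bieri--Strebel \cite[Theorem~A]{BiS} then expresses $H$ as an HNN-extension with a finitely generated base group $B\le N$ and a stable letter $t$ with $\phi(t)=1$. Every element outside $N$ acts hyperbolically on the Bass--Serre tree.

Choose $a\in S$ with $\phi(a)\ne0$. For $x\in S$, put $u_x=x$ if $\phi(x)\ne0$ and $u_x=ax$ otherwise. The elements $u_x$ are hyperbolic, have length at most $2$, and generate $H$. If two of them had distinct axes, Lemma~\ref{lem:pingpong} would give $\delta(H,S)\ge\frac12\log2$. So $H$ preserves a line. There is only one orbit of edges, so this line is the whole tree. Both associated subgroups therefore equal $B$, and $N=B$.

\emph{The group $N$ is free.} This is an argument of Bieri~\cite{Bieri}. By Theorem~\ref{thm:JL}, $N$ is of type $\mathrm{FP}_2$. Its cohomological dimension is at most $2$, so it is of type $\mathrm{FP}$. Hence
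\[
H^2(N;\ZZ H)\cong H^2(N;\ZZ N)\otimes\ZZ[t^{\pm1}],
\]
and $t$ shifts the summands. The spectral sequence of the extension identifies $H^3(H;\ZZ H)$ with the coinvariants of this module, and thus with $H^2(N;\ZZ N)$. As $H$ has cohomological dimension at most $2$, we get $H^2(N;\ZZ N)=0$. So $N$ has cohomological dimension at most $1$, and it is free by Stallings' theorem~\cite{Stallings}.

\emph{The rank of $N$ is at most $1$.} Here we sharpen the count in \cite[Lemma~5.2]{BC}. Suppose that the rank is at least $2$. Then $H$ is nonabelian, so some commutator $c\in N$ of two elements of $S$ is nontrivial. Its centralizer $C$ in $N$ is infinite cyclic. If $xcx^{-1}$ commutes with $c$, then $x$ normalizes $C$. This cannot hold for all $x\in S$, because $C$ is not normal in $N$. So for some $x\in S$, the elements $c$ and $xcx^{-1}$ are a basis of a free group.

It follows that the elements
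\[
c^{k_1}xc^{k_2}x^{-1}\cdots c^{k_{2m-1}}xc^{k_{2m}}x^{-1},\qquad m\ge1,\quad k_i\in\ZZ-\{0\},
\]
are distinct. Each has length at most $\sum_i(4|k_i|+1)$. For $q=2^{1/3}$ we have $q^5-q<2$, and so
\[
\sum_{h\in H}q^{-\|h\|_S}\ \ge\ \sum_{m\ge1}\Big(\sum_{k\ne0}q^{-4|k|-1}\Big)^{2m}=\sum_{m\ge1}\Big(\frac{2}{q^5-q}\Big)^{2m}=\infty.
\]
Thus $\delta(H,S)\ge\log q=\frac13\log2$, contrary to our assumption.

We conclude that $H=N\rtimes\ZZ$ with $N$ trivial or infinite cyclic. Hence $H$ is $\ZZ$, $\ZZ^2$ or $BS(1,-1)$.
\end{proof}

\section{Vanishing criterion when $\gd(G)=2$}\label{sec:criterion}

We now combine the preceding sections. The first step is to upgrade the splitting of Proposition~\ref{prop:split}.

\begin{lemma}\label{lem:upgrade}
If $\gd(G)=2$, then conditions (3) and (4) of Theorem~\ref{thm:vanishing} are equivalent.
\end{lemma}

\begin{proof}
Clearly (3) implies (4). Assume (4). Groups of subexponential growth are amenable, so $\btwo(G)=0$. By Proposition~\ref{prop:alternative}, every vertex and edge group is $\{1\}$, $\ZZ$, $\ZZ^2$ or $BS(1,-1)$.

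We finish as in \cite[Section~4.3]{BC}. Collapse edges until every edge group of a non-loop is a proper subgroup of both adjacent vertex groups. If some vertex group were now trivial, all edges at that vertex would be loops and $G$ would be free. This is excluded by $\gd(G)=2$. If some edge group were $\ZZ^2$ or $BS(1,-1)$, then $G$ would contain a proper amalgam or an HNN-extension in which all the groups involved are $\ZZ^2$ or $BS(1,-1)$. Such a subgroup has cohomological dimension $3$; see \cite[Lemma~4.2]{BC} and its proof. So (3) holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:vanishing} and~\ref{thm:bound}]
Suppose that (3) holds. The associated graph of spaces, built from points, circles, tori and Klein bottles, is a 2--dimensional $G$--complex. It maps to a graph with fibers of polynomial growth. Its minimal volume entropy is zero by the collapsing theorem of Babenko--Sabourau; see \cite[Theorem~3.3]{BC}. Condition (1) follows from \cite[Proposition~3.4]{BC}. Neither of these two results assumes (a) or (b). It is immediate that (1) implies (2).

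Suppose that (3) fails. By Lemma~\ref{lem:upgrade}, (4) fails as well. Let $X$ be any finite connected 2--complex with fundamental group $G$. Propositions~\ref{prop:split} and~\ref{prop:L2} give
\[
\omega(X)\ge\max\Big\{\tfrac12\,\udelta(G),\ \sqrt{\pi\,\btwo(G)}\Big\}.
\]
If $\btwo(G)=0$, then Proposition~\ref{prop:alternative} gives $\udelta(G)\ge\frac13\log2$. So in every case the right side is positive, and it does not depend on $X$. Hence $\omega(G)>0$, and (2) fails. This proves Theorem~\ref{thm:vanishing}.

It also proves Theorem~\ref{thm:bound}, whose last assertion follows from $\sqrt{\pi/200}>\frac16\log2$.
\end{proof}

\section{Free-by-cyclic groups and right-angled Artin groups}\label{sec:examples}

Both corollaries follow from Theorem~\ref{thm:bound} and known values of $\btwo$.

\begin{proof}[Proof of Corollary~\ref{cor:FbyZ}]
An ascending HNN-extension of a finitely generated free group is the fundamental group of the mapping torus of a $\pi_1$--injective self-map of a finite graph. This mapping torus is aspherical, and its $L^2$--Betti numbers vanish \cite[Theorem~1.39]{Lueck}. A torsion-free one-relator group has an aspherical presentation complex, and its second $L^2$--Betti number vanishes by Dicks--Linnell~\cite{DL}. In both cases $\gd(G)=2$ and $\btwo(G)=0$, so Theorems~\ref{thm:vanishing} and~\ref{thm:bound} give the dichotomy.

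For a free-by-cyclic group, condition (1) of Theorem~\ref{thm:vanishing} holds exactly when the group is virtually tubular \cite[Theorem~1.1]{BC}. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:raag}]
As $\gd(A_\Gamma)=2$, the graph $\Gamma$ has no triangles and is its own flag complex. Davis--Leary~\cite{DavisLeary} show that $\btwo(A_\Gamma)=b_1(\Gamma)$. The inequality now follows from Proposition~\ref{prop:L2}.

Let $\Gamma=K_{m,n}$ with $m,n\ge2$. Then $A_\Gamma=F_m\times F_n$ and $b_1(\Gamma)=(m-1)(n-1)$. A trivalent graph of rank $m$ with edges of length $\log2$ has entropy $1$ and total length $3(m-1)\log2$. The product of two such graphs, of ranks $m$ and $n$, has entropy $\sqrt2$. Therefore
\[
\sqrt{\pi\,b_1(\Gamma)}\le\omega(A_\Gamma)\le3\sqrt2\,(\log2)\sqrt{b_1(\Gamma)},
\]
and $3\sqrt2\,(\log2)/\sqrt\pi<5/3$. If $m=1$ or $n=1$, then $\Gamma$ is a tree and both sides of the inequality are zero \cite[Theorem~1.2]{BC}.
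\end{proof}

\end{document}
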